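# A short proof of the Cong–Duc–Hong theorems on Lyapunov spectra of linear Young equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cong, Duc and Hong proved three main results on the equation $dx=A(t)x\,dt+C(t)x\,d\omega$. Its Lyapunov spectrum can be computed at integer times and obeys an explicit bound. For triangular systems, regularity and the spectrum of a regular system can be read from the diagonal. Almost every such equation is Lyapunov regular. We derive all three, in slightly stronger form, from two short lemmas. The first is a Neumann series with an arbitrary base point. The second counts slowly growing solutions by rank–nullity. We use no adjoint equation, normal bases, improper Young integrals or multiplicative ergodic theorem.

## 1. The theorem and its background

### Setting

Fix $1<p<2$ and $q>p$ with $\theta=1/p+1/q>1$, and put $K=(1-2^{1-\theta})^{-1}$. Write $[f]_{r,J}$ for the $r$-variation seminorm of $f$ on an interval $J$. Vectors carry the Euclidean norm and matrices the operator norm. Consider

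$$dx=A(t)x\,dt+C(t)x\,d\omega(t),\qquad t\ge0,\quad x(t)\in\mathbb R^d. \tag{1}$$

Here $A=(a_{ij})$, $C=(c_{ij})$ and the real path $\omega$ are continuous, and $\omega$ has locally finite $p$-variation. A *solution* is a continuous path of locally finite $q$-variation that satisfies the integral form of (1). Throughout, we assume that for some $M>0$

$$|A(s)|\le M,\qquad |C(s)|+[C]_{q,[s,t]}\le \frac M{2K}\qquad(0\le s\le t\le s+1). \tag{2}$$

These are the hypotheses $(\mathbf H_1)$, $(\mathbf H_2)$ of [1], where $M$ is called $M_0$. Fix any $\mu\in(0,1)$ and set

$$\eta=-\log(1-\mu),\qquad W_n=[\omega]_{p,[n,n+1]}^p,\qquad \ell(w)=\eta\Big[1+\frac12\Big(\frac{2M}\mu\Big)^p(1+w)\Big].$$

Lemma 1 will show that the solutions form a $d$-dimensional space and that the maps $\Phi(s,t):x(s)\mapsto x(t)$ form a flow of invertible matrices. The *Lyapunov exponents* $\lambda_1\ge\dots\ge\lambda_d$ are

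$$\lambda_k=\inf_{\dim V=d-k+1}\ \sup_{x\in V}\chi(x),\qquad \chi(x)=\limsup_{t\to\infty}\frac1t\log|x(t)|,$$

where $V$ ranges over linear spaces of solutions. The equation is *regular* if the $\lambda_k$ are finite and

$$\sum_k\lambda_k=\liminf_{t\to\infty}\frac1t\log|\det\Phi(0,t)|.$$

The same definitions, with integer times, apply to a sequence $(B_n)_{n\ge0}$ of invertible matrices and the recursion $x_{n+1}=B_nx_n$.

Finally, let $\mathcal X$ be the set of all triples $(A,C,\omega)$ as above, with $M$ fixed and $\omega(0)=0$. Give it the $\sigma$-algebra generated by point evaluations, and the shift

$$\Theta(A,C,\omega)=\big(A(1+\cdot),\ C(1+\cdot),\ \omega(1+\cdot)-\omega(1)\big).$$

**Theorem.**

**(a) Discretization and bound.** *If $W_n=o(n)$, then (1) has the same exponents as the sequence $B_n=\Phi(n,n+1)$, and it is regular exactly when that sequence is. If $\frac1n\sum_{j<n}W_j\to\Gamma<\infty$, then $|\lambda_k|\le\ell(\Gamma)$ for all $k$.*

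**(b) Triangular systems.** *Suppose that $W_n=o(n)$ and that $A$ and $C$ are upper triangular. Put*

$$g_k(t)=\int_0^ta_{kk}\,ds+\int_0^tc_{kk}\,d\omega .$$

*Then (1) is regular if and only if every $g_k(t)/t$ has a finite limit. In that case these limits are the Lyapunov exponents, with multiplicity.*

**(c) Millionshchikov theorem.** *If $\mathbb P$ is a $\Theta$-invariant probability on $\mathcal X$ and $\mathbb EW_0<\infty$, then (1) is regular for $\mathbb P$-almost every $(A,C,\omega)$.*

### Previous results

The results are due to Cong, Duc and Hong [1], building on [2]. I know of no simpler proof for Young equations than theirs.

- Their Theorem 3.3 gives the equality of exponents in (a), and the bound $2\ell(\Gamma)$.
- Their Theorems 3.7 and 3.11 give (b) under the extra hypothesis $(\mathbf H_4)$ that $\int_0^nc_{kk}\,d\omega=o(n)$.
- Their Theorem 4.6 gives (c) for product measures, with $A$ uniformly continuous, $C$ satisfying a uniform Hölder condition, and $W_0$ having all moments.

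Section 5 recovers these statements, together with their moment bound (Theorem 4.3).

For ordinary differential equations, (b) is Lyapunov's criterion and (c) is due to Millionshchikov and Oseledets. The discrete form of Lyapunov's criterion, our Lemma 2, is also known. See [4, 5], and [6, Appendix B] for an induction on dimension for bounded sequences.

### What is new

The contribution is the shorter proof. In [1] the triangular system is solved in continuous time, so the $q$-variation of every intermediate function must be tracked. We pass to integer times first. All we then need to know about the off-diagonal entries is $\log^+|B_n|=o(n)$. We also count solutions instead of constructing a normal basis, and this one count gives both directions of the criterion.

| Result in [1] | Ingredients there | Replacement here |
|---|---|---|
| Flow and Theorem 3.3 | Forward contraction between greedy times; adjoint equation and integration by parts for the inverse | One Neumann series, valid in both time directions |
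| Theorem 3.7 | Four lemmas on growth of $q$-variation norms and of Young integrals (3.5, 3.6, 5.1, 5.2); an explicit fundamental matrix; Lyapunov's inequality | Rank–nullity and a geometric series |
| Theorem 3.11 | Normal bases, the adjoint equation and Perron's theorem | The same rank–nullity count |
| Theorem 4.6 | Hulls in Hölder spaces; the multiplicative ergodic theorem, quoted | Lemma 2 and Birkhoff's theorem |

Three classical ideas are reused:

- Cutting time according to accumulated $p$-variation is standard [2, 3, 7].
- Summing from $0$ or from $\infty$ according to the sign of an exponent goes back to Lyapunov and Perron.
- Lifting an invariant measure to orthonormal frames is Oseledets' device [8]; see also [5, 9].

### Tools

We quote three basic facts on $p$-variation from [3, Theorem 5.25, Proposition 5.8, Theorem 6.8].

- The continuous paths of finite $q$-variation on a compact interval form a Banach space.
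- For a continuous path $f$ of finite $r$-variation, $(s,t)\mapsto[f]_{r,[s,t]}^r$ is continuous, superadditive, and zero on the diagonal.
- For continuous $f$ of finite $q$-variation, $\int f\,d\omega$ is the limit of its Riemann sums, and

$$\Big|\int_u^vf\,d\omega-f(u)\big(\omega(v)-\omega(u)\big)\Big|\le K\,[f]_{q,[u,v]}\,[\omega]_{p,[u,v]}. \tag{3}$$

Part (c) also uses two textbook theorems. By Birkhoff's theorem, the time averages of an integrable function under a probability-preserving map converge almost everywhere to its conditional expectation on the invariant sets. By Prokhorov's theorem, a tight sequence of probabilities on a Polish space has a weakly convergent subsequence.

No result of [1] or [2] is used.

## 2. The oscillation of $\log|x|$

**Lemma 1.** *For every $b\ge0$ and $y\in\mathbb R^d$, equation (1) has exactly one solution on $[0,\infty)$ with $x(b)=y$. Every nonzero solution satisfies*

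$$\big|\log|x(t)|-\log|x(s)|\big|\le\ell(W_n)\qquad(s,t\in[n,n+1]). \tag{4}$$

*Proof.* Call a compact interval $J$ *short* if $|J|\le1$ and $M(|J|+[\omega]_{p,J})\le\mu$. Fix a short $J$ and any point $b\in J$. On continuous paths of finite $q$-variation on $J$, use the complete norm $\|x\|=|x(b)|+[x]_{q,J}$, which dominates $\sup_J|x|$. Define

$$T_bx(t)=\int_b^tAx\,ds+\int_b^tCx\,d\omega\qquad(t\in J).$$

For $[u,v]\subset J$ we have $[Cx]_{q,[u,v]}\le\big([C]_{q,[u,v]}+\frac M{2K}\big)\|x\|$. So (3), (2) and $K\ge1$ give

$$\Big|\int_u^vCx\,d\omega\Big|\le\Big(|C(u)|+K[C]_{q,[u,v]}+\frac M2\Big)\|x\|\,[\omega]_{p,[u,v]}\le M\|x\|\,[\omega]_{p,[u,v]}.$$

Also $|\int_u^vAx\,ds|\le M\|x\|(v-u)$. Hence $T_bx$ is continuous. It vanishes at $b$, so superadditivity gives

$$\|T_bx\|=[T_bx]_{q,J}\le[T_bx]_{p,J}\le\mu\|x\|.$$

Therefore $x=y+T_bx$ has the unique solution $x=\sum_{m\ge0}T_b^my$ on $J$, and $|x(t)|\le|x(b)|/(1-\mu)$. Both $b$ and $t$ are arbitrary points of $J$. So a nonzero solution never vanishes on $J$, and $\log|x|$ oscillates there by at most $\eta$.

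The function $\tau(t)=t-n+[\omega]^p_{p,[n,t]}$ is an increasing homeomorphism from $[n,n+1]$ onto $[0,1+W_n]$. For $J=[s,t]\subset[n,n+1]$,

$$\big(|J|+[\omega]_{p,J}\big)^p\le2^{p-1}\big(|J|+[\omega]_{p,J}^p\big)\le2^{p-1}\big(\tau(t)-\tau(s)\big).$$

Thus $J$ is short whenever $\tau(t)-\tau(s)\le2\big(\frac{\mu}{2M}\big)^p$. Cutting the range of $\tau$ into equal parts therefore cuts $[n,n+1]$ into

$$\Big\lceil\tfrac12(2M/\mu)^p(1+W_n)\Big\rceil\le\ell(W_n)/\eta$$

short intervals. Concatenating local solutions, forwards and backwards, gives global existence and uniqueness. Adding the oscillations gives (4). ∎

Evaluation at any time is thus an isomorphism from the solution space onto $\mathbb R^d$, so $\Phi$ is a flow of invertible matrices. In terms of $\Phi$, (4) reads

$$|\Phi(s,t)^{\pm1}|\le e^{\ell(W_n)}\qquad(s,t\in[n,n+1]). \tag{5}$$

**Proof of (a).** Suppose $W_n=o(n)$, and let $n=\lfloor t\rfloor$. For a nonzero solution $x$, (4) and (5) give

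$$\log|x(t)|=\log|x(n)|+o(t),\qquad \log|\det\Phi(0,t)|=\log|\det\Phi(0,n)|+o(t).$$

This proves the first assertion.

If the averages of $W_j$ converge to $\Gamma$, then $W_n=o(n)$. Since $\ell$ is affine, (4) gives

$$\frac1n\big|\log|x(n)|-\log|x(0)|\big|\le\ell\Big(\frac1n\sum_{j<n}W_j\Big)\longrightarrow\ell(\Gamma).$$

So $|\chi(x)|\le\ell(\Gamma)$ for every nonzero solution, and hence $|\lambda_k|\le\ell(\Gamma)$. ∎

## 3. Counting slow solutions

**Lemma 2.** *Let $B_n$ be invertible upper triangular matrices with $\log^+|B_n|=o(n)$, and put $g_k(n)=\sum_{j<n}\log|(B_j)_{kk}|$. Then $(B_n)$ is regular if and only if every $g_k(n)/n$ has a finite limit. In that case these limits are the exponents, with multiplicity.*

*Proof.* Let $\beta_k=\limsup g_k(n)/n$. For real $\lambda$, let $E_\lambda$ be the vector space of solutions with $\chi\le\lambda$. We claim that

$$\dim E_\lambda\le\#\{k:\beta_k\le\lambda\}, \tag{6}$$

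with equality if all the $g_k(n)/n$ have finite limits.

Use induction on $d$, the case $d=0$ being trivial. Write $x_n=(u_n,z_n)\in\mathbb R\times\mathbb R^{d-1}$, and put $u_n=Y_nv_n$ with $Y_n=\prod_{j<n}(B_j)_{11}$. The recursion becomes

$$z_{n+1}=B_n'z_n,\qquad v_{n+1}-v_n=f_n:=\rho_nz_n/Y_{n+1},$$

where $B'_n$ is the lower right block of $B_n$ and $\rho_n$ is the off-diagonal part of its first row. Both have norm at most $|B_n|$.

The projection $x\mapsto z$ maps $E_\lambda$ into the corresponding space $E'_\lambda$ for $(B_n')$. The solutions with $z=0$ are the multiples of $(Y_n,0)$. So the kernel in $E_\lambda$ has dimension $1$ if $\beta_1\le\lambda$, and $0$ otherwise. Rank–nullity gives (6).

For equality, it suffices to show that the projection is onto when $\frac1n\log|Y_n|\to\beta_1\in\mathbb R$. Given $z\in E_\lambda'$, we have $\chi(f)\le\gamma:=\lambda-\beta_1$. Take

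$$v_n=\sum_{j<n}f_j\quad\text{if }\gamma\ge0,\qquad\qquad v_n=-\sum_{j\ge n}f_j\quad\text{if }\gamma<0.$$

For every small $\varepsilon>0$ we have $f_j=O(e^{(\gamma+\varepsilon)j})$, and summing a geometric series gives $v_n=O(e^{(\gamma+\varepsilon)n})$ in both cases. Hence $\chi(u)\le\beta_1+\gamma=\lambda$, so $(u,z)\in E_\lambda$. This proves the claim.

The definition of the exponents gives $\lambda_k=\inf\{\lambda\in\mathbb R:\dim E_\lambda\ge d-k+1\}$. So the claim says that $\lambda_k$ is at least the $k$-th largest of the $\beta_j$, with equality if the finite limits exist. In that case $(B_n)$ is regular, because $\log|\det(B_{n-1}\cdots B_0)|=\sum_kg_k(n)$.

Conversely, suppose $(B_n)$ is regular. Then every $\beta_k\le\lambda_1<\infty$, and for each $j$

$$\sum_k\beta_k\le\sum_k\lambda_k=\liminf_n\frac1n\sum_kg_k(n)\le\liminf_n\frac{g_j(n)}n+\sum_{k\ne j}\beta_k .$$

Since $\sum_k\lambda_k$ is finite, so is every term on the right. Cancelling gives $\beta_j\le\liminf g_j(n)/n$, so the limit exists and is finite. ∎

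**Proof of (b).** The operators $T_b$ preserve upper triangular matrix paths. By the Neumann series and the flow property, every $\Phi(s,t)$ is upper triangular. Hence $\Phi(0,t)_{kk}$ solves

$$dz=a_{kk}z\,dt+c_{kk}z\,d\omega,\qquad z(0)=1.$$

So does $z=e^{g_k}$, by the usual chain rule. Indeed, on a compact interval, Taylor's formula and (3) give, uniformly,

$$\begin{aligned}z(v)-z(u)={}&z(u)a_{kk}(u)(v-u)+z(u)c_{kk}(u)\big(\omega(v)-\omega(u)\big)\\&+o(v-u)+O\big([c_{kk}]_{q,[u,v]}[\omega]_{p,[u,v]}+[g_k]_{p,[u,v]}^2\big).\end{aligned}$$

The sum of the errors over a partition tends to zero with the mesh, since $\theta>1$ and $p<2$.

By uniqueness, $\Phi(0,t)_{kk}=e^{g_k(t)}$. So for $B_n=\Phi(n,n+1)$ the two definitions of $g_k(n)$ agree. By (5), $\log^+|B_n|=o(n)$. For $t\in[n,n+1]$, the number $e^{g_k(t)-g_k(n)}$ is an eigenvalue of $\Phi(n,t)$, so (5) also gives

$$g_k(t)=g_k(\lfloor t\rfloor)+o(t). \tag{7}$$

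Now apply Lemma 2 and part (a). ∎

## 4. Almost sure regularity

**Proof of (c).**

*Measurability.* The function $W_0$ is measurable, being a supremum over rational partitions. Each iterated integral $(T_b^mI)(t)$ is measurable on $\mathcal X$, by induction on $m$, as a limit of Riemann sums. Put

$$S_{N,j}=\sum_{m\ge0}(T_{j/N}^mI)\Big(\frac{j+1}N\Big),$$

with value $0$ where the series diverges. For each triple, all the intervals $[\frac jN,\frac{j+1}N]\subset[0,1]$ are short once $N$ is large. So $B_0=\lim_NS_{N,N-1}\cdots S_{N,0}$ is measurable.

On the Polish space $\mathcal S=GL_d(\mathbb R)^{\mathbb N}$, we have $\lambda_k<c$ exactly when the following holds for some rational $r<c$ and integer $L$: there is a $d\times(d-k+1)$ matrix $U$ with orthonormal columns such that

$$|B_{n-1}\cdots B_0U|\le Le^{rn}\quad\text{for all }n.$$

For fixed $r$ and $L$ this is a closed condition on $(B_n)$, since $U$ ranges over a compact set. Hence the $\lambda_k$ are Borel, and so is the set $\mathcal R\subset\mathcal S$ of regular sequences.

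*Reduction to sequences.* We have $W_n=W_0\circ\Theta^n$ and, by uniqueness of solutions, $B_n=B_0\circ\Theta^n$. So the law $\pi$ of $B=(B_n)$ is invariant under the shift $\sigma$ of $\mathcal S$. Birkhoff's theorem gives $W_n=o(n)$ almost surely. By (5), $\log^+|B_n|=o(n)$ almost surely and $\log^+|B_0^{\pm1}|$ is integrable. By (a), it suffices to prove $\pi(\mathcal R)=1$.

*Triangularization.* Given $B\in\mathcal S$ and $Q_0\in O(d)$, Gram–Schmidt gives successively

$$B_nQ_n=Q_{n+1}R_n,$$

with $Q_{n+1}$ orthogonal and $R_n$ upper triangular with positive diagonal. The substitution $x_n=Q_nz_n$ turns $(B_n)$ into $(R_n)$. It preserves norms and absolute values of determinants, and therefore regularity.

The map $F(B,Q_0)=(\sigma B,Q_1)$ is continuous on $\mathcal S\times O(d)$, and $R_n=R_0\circ F^n$. The measures

$$\nu_N=\frac1N\sum_{j<N}F^j_*(\pi\otimes\delta_I)$$

all have first marginal $\pi$. They are tight because $O(d)$ is compact. Let $\nu$ be a weak limit point. It has first marginal $\pi$, and it is $F$-invariant because $F_*\nu_N-\nu_N\to0$.

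Each function $\log(R_0)_{kk}$ is $\nu$-integrable, since $|B_0^{-1}|^{-1}\le(R_0)_{kk}\le|B_0|$. By Birkhoff's theorem, the averages $\frac1n\sum_{j<n}\log(R_j)_{kk}$ have finite limits $\nu$-almost everywhere. Also $\log^+|R_n|=\log^+|B_n|=o(n)$ almost everywhere. By Lemma 2, $(R_n)$ is regular $\nu$-almost everywhere, and hence so is $(B_n)$. Thus $\pi(\mathcal R)=\nu(\mathcal R\times O(d))=1$. ∎

## 5. Recovering the statements of [1]

**Theorem 3.3.** Hypothesis $(\mathbf H_3)$ of [1] is $W_n=o(n)$, and $(\mathbf H_3')$ is $\frac1n\sum_{j<n}W_j\to\Gamma$. Identifying solutions with their values at any initial time $t_0$, part (a) gives the discretization formula of [1]. The bound stated there is $\eta[2+(2M/\mu)^p(1+\Gamma)]=2\ell(\Gamma)$.

**Theorems 3.7 and 3.11.** Under $(\mathbf H_4)$, formula (7) and the boundedness of $A$ give $g_k(t)=\int_0^ta_{kk}\,ds+o(t)$. By (b), the system is regular exactly when the limits $\bar a_{kk}=\lim\frac1t\int_0^ta_{kk}\,ds$ exist. Its spectrum is then $\{\bar a_{11},\dots,\bar a_{dd}\}$.

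**Theorem 4.3.** Here $A$ and $C$ are fixed, $\omega$ has stationary increments, and $W_0$ has all moments. By Birkhoff's theorem, $\Gamma$ exists almost surely and is a conditional expectation of $W_0$, so it has all moments. The exponents are measurable by (a) and the first step of Section 4. Part (a) gives $\mathbb E|\lambda_k|^r\le\mathbb E\,\ell(\Gamma)^r<\infty$ for all $r>0$. In the ergodic case it gives $|\lambda_k|\le\ell(\mathbb EW_0)$ almost surely.

**Theorem 4.6.** Here $A$ is bounded and uniformly continuous on $\mathbb R$. The function $C$ is bounded, and for some $\alpha>1/q$

$$\lim_{\delta\to0}\ \sup_{0<|t-s|\le\delta}\frac{|C(t)-C(s)|}{|t-s|^\alpha}=0.$$

The measure is the product of the law of $\omega$, as in Theorem 4.3, with translation-invariant probabilities on the hulls of $A$ and $C$ (the closures of their sets of translates). In the locally uniform topology these hulls are compact by Arzelà–Ascoli, so such probabilities exist by averaging along orbits.

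The hypotheses give a constant $L$ with $|A|,|C|\le L$ and $|C(t)-C(s)|\le L|t-s|^\alpha$ for $|t-s|\le1$. These bounds pass to all pointwise limits of translates. They therefore hold on the hulls, whether these are taken in the locally uniform topology or in the finer topologies of [1]. Since $\alpha q>1$, the Hölder bound gives $q$-variation at most $L$ on every unit interval. So (2) holds on the hulls with a single $M$.

Restriction to $[0,\infty)$ now sends the product measure to a $\Theta$-invariant probability on $\mathcal X$ with $\mathbb EW_0<\infty$. Part (c) gives almost sure regularity.
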